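\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Central extensions and the semisimplicity\\ of reduced
enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{AMS Classification:} 17B50, 17B35, 17B63, 16G60

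\begin{abstract}
It is proved, in every positive characteristic, that a finite
dimensional restricted Lie algebra has a semisimple reduced
enveloping algebra if and only if one of its coadjoint stabilizers is
a torus. This implies the conjecture that it has a simple reduced
enveloping algebra if and only if it is Frobenius. Both results come
from a determination of the support varieties of all reduced
enveloping algebras, obtained by dualizing central extensions
attached to centralizers. Semidirect products and an extension of
Heisenberg type are treated as examples.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec: introduction}

The simple modules of a finite dimensional restricted Lie algebra
$\g$ over an algebraically closed field of characteristic $p>0$ are
distributed among the \textit{reduced enveloping algebras\/}
$U_\chi$, one for each $\chi\in\g^\ast$. Since the work of Weisfeiler
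and Kac [1971] one expects the Lie-Poisson geometry of $\g^\ast$ to
govern this family. The first question to ask is whether the family
has a semisimple member. By a theorem of Hochschild [1954], $U_0$ is
semisimple only if $\g$ is a torus. For the Lie algebra of a
reductive group, under the usual restrictions on $p$, the algebra
$U_\chi$ is semisimple exactly when $\chi$ is regular semisimple
(Friedlander and Parshall [1988]). More precisely, its support
variety is the set of elements with zero $p$-th power in the
stabilizer of $\chi$ (Premet [1997], [1998]).

For an arbitrary $\g$, Premet and Skryabin [1999] proved that the
generic $U_\chi$ is semisimple if some coadjoint stabilizer is a
torus. It is simple if some stabilizer is zero, that is, if $\g$ is
Frobenius. The converses have remained open. The second one is
recorded as a conjecture in \S3 of Martin, Stewart, and Topley [2019]
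(see also Skryabin [2012]). It was known in the cases in which the
first Kac-Weisfeiler conjecture on the maximal dimension of simple
modules had been proved. These include solvable Lie algebras for
$p>2$ (Strade [1978]) and restricted subalgebras of $\mathfrak{gl}_d$
for $p$ beyond an unspecified bound depending on $d$ (Martin,
Stewart, and Topley [2019]). Other algebras are still examined one at
a time. Thus Ma [2026] shows that no reduced enveloping algebra of
the restricted Melikian algebra is semisimple, and Ma and Premet
[2026] find reduced enveloping algebras of finite representation type
for the Witt-Jacobson algebra $W(2)$.

Here both converses are proved for all $\g$ and all $p$. The method
has a formal parallel in the theory of extensions of Lie-Poisson spaces of
Odzijewicz and Ratiu [2004]: split an exact sequence by a linear
section that respects the structure of interest, record the defect of
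the section as a cocycle, and pass to the dual. In their work the
structure to be respected is a predual. In ours it is the action of
one element $x\in\g$ with $x^{[p]}=0$. This produces a central
extension attached to the centralizer of $x$. The dual of its kernel
turns out to be the set of all $\chi$ such that $x$ is in the support
variety of $U_\chi$. This set can differ from the space of linear
forms fixed by $x$, so the formula known for reductive groups is
false in general. It is, however, asymptotic to that space, and this
suffices to compute the generic dimension of the support variety.

The contents are as follows. In \S\ref{sec: background} we fix the
notation and state the results that are quoted from the literature.
In \S\ref{sec: splitting} it is shown that the
Poincar\'e-Birkhoff-Witt filtration splits under the action of $x$.
The central extension is constructed and dualized in
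\S\ref{sec: extensions}, which determines the support variety of
every $U_\chi$. In \S\ref{sec: semisimple} we find the least
dimension of these varieties and deduce when the family has a
semisimple member, a simple member, or a member of finite
representation type. Three examples close the paper.

\section{Restricted Lie algebras and support varieties}
\label{sec: background}

We collect here, without proofs, the facts needed later. Those given
without a reference can be found in Strade and Farnsteiner [1988].

Throughout, $k$ is an algebraically closed field of characteristic
$p>0$ and $\g$ is a restricted Lie algebra over $k$ of dimension $n$.
Its enveloping algebra $U$ has the standard filtration $U_{\le d}$.
The associated graded algebra $S=\bigoplus_d S^d(\g)$ is the algebra
of polynomial functions on the Lie-Poisson space $\g^\ast$. The
{\bfi symbol\/} of an element of $U$ of degree $d$ is its image in
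$S^d(\g)$.

The elements
\[
\xi(y):=y^p-y^{[p]},\qquad y\in\g,
\]
are central in $U$. The map $\xi$ is additive, and
$\xi(cy)=c^p\xi(y)$ for $c\in k$. Its image generates a polynomial
algebra $Z_p$, over which $U$ is free of rank $p^n$. We regard each
$a\in Z_p$ as a function on $\g^\ast$ by putting
$\xi(y)(\chi):=\chi(y)^p$. This identifies $Z_p$ with the algebra of
$p$-th powers of polynomial functions, and the symbol of $a$ is the
leading form of the function $a$. Let $\fm_\chi\subset Z_p$ be the
maximal ideal of the point $\chi$. The {\bfi reduced enveloping
algebra\/} $U_\chi:=U/\fm_\chi U$ is self-injective of dimension
$p^n$.

The {\bfi stabilizer\/} of $\lambda\in\g^\ast$ is the restricted
subalgebra $\g_\lambda:=\{y\in\g\mid\lambda([y,\g])=0\}$. The
{\bfi index\/} $\ind\g$ is the least dimension of a stabilizer, and
$\g$ is {\bfi Frobenius\/} if $\ind\g=0$. Put
\begin{equation}
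\label{definition of e}
\N:=\{x\in\g\mid x^{[p]}=0\},\qquad
e(\g):=\min_{\lambda\in\g^\ast}\dim(\N\cap\g_\lambda).
\end{equation}
A restricted subalgebra of $\g$ is a torus (possibly zero) if and
only if it meets $\N$ only in $0$. Since $\N$ is a cone,
\textit{$e(\g)=0$ if and only if some stabilizer is a torus}.

A nonzero $x\in\N$ generates in $U_\chi$ a subalgebra $k[x]$ with
defining relation $(x-\chi(x))^p=0$. The {\bfi support variety\/}
$\V(M)$ of a finite dimensional $U_\chi$-module $M$ consists of $0$
and of the nonzero $x\in\N$ such that $M$ is not free over $k[x]$.
The {\bfi complexity\/} of $M$ is the least integer $c\ge0$ such that
the $i$-th term of its minimal projective resolution has dimension
$O(i^{c-1})$. For the next theorem see Friedlander and Parshall
[1988], \S6, and Premet [1998].

\begin{theorem}
\label{thm: FP}
The set $\V(M)$ is a closed cone whose dimension is the complexity of
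$M$. In particular, $M$ is projective if and only if $\V(M)=\{0\}$.
\end{theorem}

The {\bfi support variety of $U_\chi$\/} is the union $\V(\chi)$ of
all $\V(M)$. It suffices to let $M$ run over the simple modules. Thus
$U_\chi$ is semisimple if and only if $\V(\chi)=\{0\}$.

The center $Z$ of $U$ is a domain, finite over $Z_p$, and $U$ is an
Azumaya algebra over a dense open subset of $\operatorname{Spec}Z$.
The maximal dimension $M(\g)$ of a simple $\g$-module is a power of
$p$ (Zassenhaus [1954]). The following result of Premet and Skryabin
[1999] will be used only in Corollary \ref{cor: Frobenius}.

\begin{theorem}
\label{thm: PS}
One has $M(\g)\ge p^{(n-\ind\g)/2}$. Equality holds if some
stabilizer is a torus.
\end{theorem}

\section{Splitting of the Poincar\'e-Birkhoff-Witt sequences}
\label{sec: splitting}

In this section and the next, $x$ is a fixed nonzero element of $\N$.
The letter $D$ denotes $\ad x$, as well as the derivations it induces
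on $U$, $S$, and $U_\chi$. All these spaces are modules over
\[
R:=k[D]/(D^p).
\]
On a tensor product $D$ acts by $D\otimes1+1\otimes D$. For finite
dimensional $R$-modules, being free, projective, or injective are the
same, and they amount to $\ker D=\operatorname{im}D^{p-1}$. The
tensor product of a free module with any module is free.

We want to split the exact sequences
\begin{equation}
\label{pbw sequence}
0\longrightarrow U_{\le d-1}\longrightarrow U_{\le d}
\longrightarrow S^d(\g)\longrightarrow0 .
\end{equation}
For $d<p$ symmetrization does this equivariantly under all of $\g$.
For suitable reductive Lie algebras such splittings exist in all
degrees (Friedlander and Parshall [1987], following Mil'ner), but
they are not available for a general $\g$. Equivariance under the
single element $x$ can always be achieved.

\begin{theorem}
\label{thm: splitting}
There is an isomorphism of $R$-modules $\sigma:S\to U$ whose
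restriction to each $S^d(\g)$ is a section of \eqref{pbw sequence}.
\end{theorem}

The proof rests on a lemma about one Jordan block. It is the
infinitesimal counterpart of the periodicity of symmetric powers
found by Almkvist and Fossum [1978] for the cyclic group of order
$p$. For $1\le m\le p$ let $J_m$ be the $R$-module with basis
$y_0,\dots,y_{m-1}$, where $Dy_i=y_{i+1}$ for $i<m-1$ and
$Dy_{m-1}=0$. Since $D(y_0^p)=0$, the graded algebra
$Q_m:=S(J_m)/(y_0^p)$ is an $R$-module.

\begin{lemma}
\label{lemma: block}
The homogeneous component $Q_m^d$ is free over $R$ for every
$d\ge p$.
\end{lemma}

\noindent\textbf{Proof.} For $m\ge2$, multiplication by $y_{m-1}$
commutes with $D$ and gives the exact sequences of $R$-modules
\begin{gather}
\label{first block sequence}
0\longrightarrow S^{d-1}(J_m)\longrightarrow S^d(J_m)
\longrightarrow S^d(J_{m-1})\longrightarrow0,\\
\label{second block sequence}
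0\longrightarrow Q_m^{d-1}\longrightarrow Q_m^d
\longrightarrow Q_{m-1}^d\longrightarrow0.
\end{gather}

We first show, by descending induction on $m$, that $S^d(J_m)$ is
free for $p-m<d<p$. If $m=p$, then $S^d(J_p)$ is a direct summand of
the free module $J_p^{\otimes d}$, because $0<d<p$. Assume the
statement for $m$ and let $p-(m-1)<d<p$. The first two terms of
\eqref{first block sequence} are then free. Hence the sequence splits
and $S^d(J_{m-1})$ is free.

In particular, $Q_m^{p-1}=S^{p-1}(J_m)$ is free for all $m\ge2$. The
lemma now follows by ascending induction on $m$. For $m=1$ one has
$Q_1^d=0$ when $d\ge p$. For $m\ge2$ and $d\ge p$ the last term of
\eqref{second block sequence} is free by the induction hypothesis, so
freeness passes from $Q_m^{d-1}$ to $Q_m^d$.
\quad $\blacksquare$

\medskip

\noindent\textbf{Proof of Theorem \ref{thm: splitting}.} Let
$J\cong J_m$ be an $R$-submodule of $\g$. We construct, by induction
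on $d$, an $R$-linear map $\sigma_J:S^d(J)\to U_{\le d}$ lifting the
inclusion $S^d(J)\subset S^d(\g)$. For $d<p$ take the symmetrization.
For $d\ge p$, Lemma \ref{lemma: block} gives a decomposition of
$R$-modules
\[
S^d(J)=y_0^p\,S^{d-p}(J)\oplus F
\]
with $F$ free. On the first summand put
$\sigma_J(y_0^ps):=\xi(y_0)\sigma_J(s)$. This is an $R$-linear lift,
because $\xi(y_0)$ is central and has symbol $y_0^p$. On $F$ a lift
exists because $F$ is projective.

Now write $\g=J^{(1)}\oplus\dots\oplus J^{(l)}$ as a sum of Jordan
blocks, so that $S=S(J^{(1)})\otimes\dots\otimes S(J^{(l)})$, and
define
\[
\sigma(s_1\cdots s_l):=
\sigma_{J^{(1)}}(s_1)\cdots\sigma_{J^{(l)}}(s_l),
\qquad s_i\in S(J^{(i)}).
\]
This map commutes with $D$ by the Leibniz rule. It is a section of
\eqref{pbw sequence} in every degree and is therefore bijective.
\quad $\blacksquare$

\medskip

If $u\in D(U)$, then every homogeneous component of $\sigma^{-1}(u)$
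lies in $D(S)$. The top component is the symbol of $u$, and $D(S)$ is
contained in the ideal generated by $D(\g)=[x,\g]$. We obtain the
following.

\begin{corollary}
\label{cor: symbols}
The symbol of any nonzero element of $[x,U]$ lies in the ideal
$[x,\g]S$.
\end{corollary}

\section{Extensions of centralizers and their duals}
\label{sec: extensions}

Our aim is now to determine the set
\[
X(x):=\{\chi\in\g^\ast\mid x\in\V(\chi)\}.
\]
Knowing it for all $x$ is the same as knowing $\V(\chi)$ for all
$\chi$.

Let $\fc\subset Z_p$ be the span of the elements $\xi(y)^{p^j}$, for
$y\in\g$ and $j\ge0$. Then $\fl:=\g\oplus\fc\subset U$ is closed
under commutators and $p$-th powers. It is the {\bfi universal
$p$-envelope\/} of $\g$, and
\begin{equation}
\label{universal extension}
0\longrightarrow\fc\longrightarrow\fl\longrightarrow\g
\longrightarrow0
\end{equation}
is a central extension of restricted Lie algebras. The inclusion of
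$\g$ is a section that preserves brackets, and $\xi$ measures its
failure to preserve $p$-th powers. Writing $u(\cdot)$ for restricted
enveloping algebras, one has $u(\fl)=U$ and $u(\fc)=Z_p$. Hence
$\g^\ast$ is the dual of $\fc$, in the sense that its points are the
restricted homomorphisms $\fc\to k$. The elements of $\fc$ are
additive functions on $\g^\ast$.

Let $\g^x$, $\fl^x=\g^x\oplus\fc$, and $U^x$ be the centralizers of
$x$.

\begin{definition}
\label{def: extension}
Put
\[
E_x:=\big(\g^x\oplus\xi(\g)\big)\cap[x,U_{\le p}].
\]
Let $\fr_x$ be the span of the elements $v^{p^j}$, for $v\in E_x$ and
$j\ge0$, and let $\fc_x:=\fc\cap\fr_x$.
\end{definition}

The finite dimensional space $E_x$ is stable under $\ad\g^x$, so it
is an ideal of the Lie algebra $\fl^x$. By Jacobson's formula,
$\fr_x$ is a restricted ideal of $\fl^x$. Since $U^x\cap[x,U]$ is a
two-sided ideal of $U^x$, we have $\fr_x\subset[x,U]$. Thus
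\eqref{universal extension} gives rise to the central extension
\begin{equation}
\label{extension at x}
0\longrightarrow\fc/\fc_x\longrightarrow\fl^x/\fr_x
\longrightarrow\fl^x/(\fc+\fr_x)\longrightarrow0
\end{equation}
of a quotient of $\g^x$. The main theorem of this section says that
$X(x)$ is the dual of its kernel.

\begin{theorem}
\label{thm: support}
For every nonzero $x\in\N$ one has
\begin{equation}
\label{support formula}
X(x)=\{\chi\in\g^\ast\mid a(\chi)=0\text{ for all }a\in\fc_x\}.
\end{equation}
This is a closed subgroup of $\g^\ast$ of dimension $\dim\g^x$. The
leading form of any nonzero polynomial vanishing on $X(x)$ vanishes
on $[x,\g]^\perp=\{\lambda\in\g^\ast\mid x\in\g_\lambda\}$.
\end{theorem}

Three lemmas precede the proof. The first one is elementary.

\begin{lemma}
\label{lemma: free}
Let $M$ be a finite dimensional $R$-module admitting a linear
operator $T$ with $DT-TD=1$. Then $M$ is free. If $M$ is an
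associative algebra with unit on which $D$ is a derivation, then $M$
is free if and only if $1\in D(M)$.
\end{lemma}

\noindent\textbf{Proof.} If $Dv=0$, then
$D^{p-1}T^{p-1}v=(p-1)!\,v=-v$. Hence
$\ker D=\operatorname{im}D^{p-1}$ and $M$ is free. Let $M$ be an
algebra. If $Du=1$, take for $T$ the left multiplication by $u$.
Conversely, if $M$ is free, then $1\in\ker D\subset D(M)$.
\quad $\blacksquare$

\begin{lemma}
\label{lemma: zero set}
For $\chi\in\g^\ast$ the following conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\chi\notin X(x)$;
\item[{\rm (ii)}] $U_\chi$ is free over $R$;
\item[{\rm (iii)}] some element of the ideal $\fa_x:=Z_p\cap[x,U]$ of
$Z_p$ does not vanish at $\chi$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Regard a $U_\chi$-module as an $R$-module by
letting $D$ act as $x-\chi(x)$. Condition (i) says that all finite
dimensional $U_\chi$-modules are free over $R$.

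Assume (i). The composition factors of $U_\chi$ as a bimodule over
itself have the form $\operatorname{Hom}_k(M',M)$, with $M$ and $M'$
simple. Under $\ad x$ such a factor is the tensor product of the free
$R$-module $M$ with the dual of $M'$. So all factors are free and
(ii) holds.

Assume (ii) and let $u_i\in U$ lift an $R$-basis of $U_\chi$. Let $A$
be the localization of $Z_p$ at $\fm_\chi$. The $A$-module
$A\otimes_{Z_p}U$ is free of rank $p^n$. By Nakayama's lemma the
elements $D^ju_i$, $0\le j<p$, are a basis of it. The operator $D$ is
$A$-linear and annihilates $1$, so $1$ is an $A$-linear combination
of the elements $D^{p-1}u_i$. Clearing denominators gives (iii).

Assume (iii). Then $[x,u]=1$ for some $u\in U_\chi$, and Lemma
\ref{lemma: free} shows that every finite dimensional $U_\chi$-module
is free over $R$.
\quad $\blacksquare$

\medskip

The third lemma describes $E_x$ as a graph over $\xi([x,\g])$, up to
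$\g^x\cap[x,\g]$. The elements $w$ occurring in it play the role of
the cocycle.

\begin{lemma}
\label{lemma: cocycle}
For every $y\in[x,\g]$ there is $w\in\g^x$ with $\xi(y)-w\in E_x$.
The projection of $\g^x\oplus\xi(\g)$ on its second summand gives an
exact sequence
\begin{equation}
\label{sequence for E}
0\longrightarrow\g^x\cap[x,\g]\longrightarrow E_x
\longrightarrow\xi([x,\g])\longrightarrow0.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} We first check that the element $y^p$ of $S$
lies in $D(S^p(\g))$. By semilinearity we may assume that $y=y_i$,
with $i\ge1$, is a basis vector of a Jordan block $J\cong J_m$ of
$\g$. The part of degree $p$ of the ideal
$(y_1,\dots,y_{m-1})\subset S(J)$ is an $R$-submodule complementary
to $ky_0^p$. It is isomorphic to $Q_m^p$ and hence free. It contains
$y^p$, and $D(y^p)=0$, so the claim follows.

Consequently $w:=\xi(y)-\sigma(y^p)$ satisfies
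\begin{equation}
\label{conditions on w}
w\in U^x\cap U_{\le p-1},\qquad \xi(y)-w\in[x,U_{\le p}].
\end{equation}
Among the elements with these two properties choose $w$ of least
degree $d$. Suppose that $d\ge2$ and let $s$ be the symbol of $w$.

On $U$ and on $S$ put $\Delta'(v):=\Delta(v)-v\otimes1-1\otimes v$,
where $\Delta$ is the coproduct. The map $\Delta'$ commutes with $D$
and annihilates $\xi(y)$. Hence $\Delta'(w)\in D(U\otimes U)$. Apply
$(\sigma\otimes\sigma)^{-1}$ and take the part of total degree $d$.
This gives $\Delta'(s)\in D(S\otimes S)$. The component of
$\Delta'(s)$ in $\g\otimes S^{d-1}(\g)$ then lies in the image of $D$
too, and multiplication sends it to $d\cdot s$. Since $d<p$, we get
$s\in D(S^d(\g))$. Moreover $Ds=0$, because $Dw=0$. Thus
$w-\sigma(s)$ satisfies \eqref{conditions on w} and has smaller
degree, a contradiction.

Therefore $w\in k\oplus\g$. The augmentation of $U$ annihilates
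$\xi(y)$ and $[x,U]$, so $w\in\g^x$. This proves the first statement.

If $\xi(y)-w\in E_x$ with $0\ne y\in\g$ and $w\in\g^x$, then its
symbol is $y^p$, and Corollary \ref{cor: symbols} gives
$y\in[x,\g]$. The same corollary gives
$\g^x\cap E_x=\g^x\cap[x,\g]$. Hence \eqref{sequence for E} is exact.
\quad $\blacksquare$

\medskip

\noindent\textbf{Proof of Theorem \ref{thm: support}.} Let
$B:=u(\fl^x)$, which is the subalgebra of $U^x$ generated by $\g^x$
and $Z_p$. We claim that
\begin{equation}
\label{ideal in B}
B\cap[x,U]=B\fr_x .
\end{equation}
The right hand side is contained in the left hand side, because
$U^x\cap[x,U]$ is an ideal of $U^x$.

For the opposite inclusion, choose a basis $a_1,\dots,a_r$ of a
complement of $\g^x\cap[x,\g]$ in $\g^x$, and a basis
$b_1,\dots,b_s$ of a complement of $\g^x+[x,\g]$ in $\g$. Together
they give a basis of $\g/[x,\g]$, so $r+s=\dim\g^x$. Filter
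$B/B\fr_x$ by assigning degree $1$ to the generators in $\g^x$ and
degree $p$ to those in $\xi(\g)$. The associated graded algebra is
commutative. In it,
\begin{itemize}
\item the classes of the elements of $\g^x\cap[x,\g]$ vanish;
\item the class of $\xi(y)$ in degree $p$ vanishes for $y\in[x,\g]$,
by Lemma \ref{lemma: cocycle};
\item the class of $\xi(a_i)$ is the $p$-th power of the class of
$a_i$.
\end{itemize}
So it is generated by the classes of the $a_i$ and the $\xi(b_j)$,
and the monomials
\begin{equation}
\label{monomials}
a_1^{\alpha_1}\cdots a_r^{\alpha_r}\,
\xi(b_1)^{\beta_1}\cdots\xi(b_s)^{\beta_s}
\end{equation}
span $B$ modulo $B\fr_x$. The symbol of a nontrivial linear
combination of these monomials is a nonzero polynomial in the $a_i$
and $b_j^p$. It does not lie in $[x,\g]S$. By Corollary
\ref{cor: symbols}, the combination does not lie in $[x,U]$. This
proves \eqref{ideal in B}, and also that the monomials
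\eqref{monomials} are a basis of $B/B\fr_x$.

By \eqref{ideal in B}, the ideal $\fa_x$ is the kernel of the
composition
\[
Z_p=u(\fc)\longrightarrow u(\fc/\fc_x)\longrightarrow
u(\fl^x/\fr_x)=B/B\fr_x .
\]
The second map is injective, by the exactness of
\eqref{extension at x} and the Poincar\'e-Birkhoff-Witt theorem for
restricted Lie algebras. Hence $\fa_x=Z_p\fc_x$, and Lemma
\ref{lemma: zero set} yields \eqref{support formula}.

The set $X(x)$ is a subgroup because the functions in $\fc_x$ are
additive. The algebra $B/B\fr_x$ is a finite module over its central
subalgebra $Z_p/\fa_x$, and its associated graded algebra is a
polynomial algebra in $r+s$ variables. Comparing Gelfand-Kirillov
dimensions gives $\dim X(x)=r+s=\dim\g^x$.

Finally, let $f\ne0$ be a polynomial vanishing on $X(x)$. Then $f^p$
is the function of an element of $Z_p$. By the Nullstellensatz some
power of this element lies in $\fa_x$. By Corollary
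\ref{cor: symbols}, a power of the leading form of $f$ lies in
$[x,\g]S$, so this leading form vanishes on $[x,\g]^\perp$.
\quad $\blacksquare$

\section{Semisimple reduced enveloping algebras}
\label{sec: semisimple}

We now let $x$ vary. Recall that the number $e(\g)$ in
\eqref{definition of e} depends only on the coadjoint stabilizers and
their $p$-maps.

\begin{theorem}
\label{thm: dimension}
For every $\chi\in\g^\ast$ one has $\dim\V(\chi)\ge e(\g)$. Equality
holds on a nonempty open subset of $\g^\ast$.
\end{theorem}

The proof uses the deformation of $U_\chi$ introduced by Premet and
Skryabin [1999]. For $(\chi,t)\in\g^\ast\times k$, let $A_{\chi,t}$
be the quotient of the tensor algebra of $\g$ by the relations
\[
yy'-y'y=t[y,y'],\qquad y^p-t^{p-1}y^{[p]}=\chi(y)^p,
\qquad y,y'\in\g .
\]
For $t\ne0$ the substitution $y\mapsto ty$ identifies $A_{\chi,t}$
with $U_{\chi/t}$. The algebra $A_{\chi,0}$ is the local algebra
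obtained from $S$ by the relations $(y-\chi(y))^p=0$. In all cases
$\ad x$ induces a derivation $D_x$ of $A_{\chi,t}$, and $D_x^p=0$ for
$x\in\N$. The ordered monomials with exponents less than $p$ in a
basis of $\g$ form a basis of every $A_{\chi,t}$. In this basis the
matrix of $D_x$ is polynomial in $(x,\chi,t)$ and linear in $x$.
Therefore
\[
Y:=\{([x],\chi,t)\mid\operatorname{rank}
(D_x^{p-1}|_{A_{\chi,t}})<p^{n-1}\}
\]
is closed in $\mathbb{P}(\N)\times\g^\ast\times k$. The condition on
the rank says that $A_{\chi,t}$ is not free over $R$. Let $Y_0$ be
the part of $Y$ on which $t=0$.

\begin{lemma}
\label{lemma: family}
If $t\ne0$, then $([x],\chi,t)\in Y$ if and only if
$x\in\V(\chi/t)$. One has $([x],\lambda,0)\in Y$ if and only if
$x\in\g_\lambda$. The set $Y\setminus Y_0$ is dense in $Y$.
\end{lemma}

\noindent\textbf{Proof.} The first statement is Lemma
\ref{lemma: zero set}.

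If $x\in\g_\lambda$, the image of $D_x$ lies in the maximal ideal of
$A_{\lambda,0}$. This algebra is then not free, by Lemma
\ref{lemma: free}. If $x\notin\g_\lambda$, choose $y\in\g$ with
$\lambda([x,y])\ne0$ and put
$v:=D_x^{p-1}\big((y-\lambda(y))^{p-1}\big)$. Modulo the maximal
ideal $v$ equals $(p-1)!\,\lambda([x,y])^{p-1}$, so it is invertible.
Since $D_xv=0$, we get $1=v^{-1}v\in\operatorname{im}D_x$. Hence
$A_{\lambda,0}$ is free.

For the last statement fix $x$ and consider the cone
\[
C:=\{(\chi,t)\mid t\ne0,\ \chi/t\in X(x)\}.
\]
Let $F$ be a homogeneous polynomial vanishing on $C$. Then
$F(\cdot,1)$ vanishes on $X(x)$, and $F(\cdot,0)$ is either zero or
the leading form of $F(\cdot,1)$. By Theorem \ref{thm: support},
$F(\lambda,0)=0$ whenever $x\in\g_\lambda$. So all these points
$(\lambda,0)$ lie in the closure of $C$.
\quad $\blacksquare$

\medskip

\noindent\textbf{Proof of Theorem \ref{thm: dimension}.} Put
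$e:=e(\g)$ and assign dimension $-1$ to the empty set. The projection
$q:Y\to\g^\ast\times k$ is proper. By Lemma \ref{lemma: family}, its
fibers over $(\chi,1)$ and $(\lambda,0)$ are $\mathbb{P}(\V(\chi))$
and $\mathbb{P}(\N\cap\g_\lambda)$, respectively.

The points over which the fiber has dimension at most $e-1$ form an
open set. It is nonempty by the definition of $e$, and it is stable
under multiplication by $k^\times$. Hence it meets the hyperplane
$t=1$, and $\dim\V(\chi)\le e$ on a nonempty open subset of
$\g^\ast$.

For the lower bound we may assume that $e\ge1$. All fibers of
$Y_0\to\g^\ast$ have dimension at least $e-1\ge0$. So $Y_0$ has an
irreducible component $W_0$ that maps onto $\g^\ast$ and has
dimension at least $n+e-1$. Let $W$ be an irreducible component of
$Y$ containing $W_0$. By the last statement of Lemma
\ref{lemma: family}, $W$ is not contained in $Y_0$. It follows that
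$\dim W\ge n+e$. It also follows that the closed irreducible set
$q(W)$ strictly contains the hyperplane $t=0$, so that
$q(W)=\g^\ast\times k$. Every fiber of $q|_W$ is thus nonempty and
has dimension at least $(n+e)-(n+1)=e-1$. Taking the fiber over
$(\chi,1)$ gives $\dim\V(\chi)\ge e$.
\quad $\blacksquare$

\medskip

The number $e(\g)$ can also be read off from the center. Let
$K\supset K_p$ be the fields of fractions of $Z\supset Z_p$, and let
$d:=\dim_K\Omega_{K/K_p}$, where $\Omega$ denotes K\"ahler
differentials. Since $Z$ is finite over $Z_p$, there is a nonempty
open set of $\chi$ over which $Z$ is regular, $U$ is Azumaya over
$Z$, and $\Omega_{Z/Z_p}$ is locally free of rank $d$. For such
$\chi$, the algebra $U_\chi$ is a product of matrix algebras over the
local factors of $Z/\fm_\chi Z$. Each factor is an Artinian quotient
of a regular local ring of dimension $n$ by $n$ elements. It is
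therefore a complete intersection, and its embedding dimension is
$d$. Its residue field has Poincar\'e series $(1-T)^{-d}$ (Tate
[1957]) and hence complexity $d$. Thus $\dim\V(\chi)=d$ by Theorem
\ref{thm: FP}, and Theorem \ref{thm: dimension} gives $d=e(\g)$.

If $d\le1$, the local factors have the form $k[T]/(T^m)$, so these
$U_\chi$ have finite representation type. Conversely, over a
self-injective algebra the syzygies of an indecomposable module are
indecomposable or zero. In finite representation type their
dimensions are therefore bounded, and all complexities are at most
$1$. Using Theorem \ref{thm: dimension} again, we arrive at the
following statement.

\begin{proposition}
\label{prop: center}
One has $\dim_K\Omega_{K/K_p}=e(\g)$. Some $U_\chi$ has finite
representation type if and only if $e(\g)\le1$.
\end{proposition}

We can now answer the questions of the introduction.

\begin{theorem}
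\label{thm: semisimple}
Let $\g$ be a finite dimensional restricted Lie algebra over an
algebraically closed field of any characteristic $p>0$. The following
conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\g_\lambda$ is a torus for some $\lambda\in\g^\ast$;
\item[{\rm (ii)}] $U_\chi$ is semisimple for all $\chi$ in a nonempty
open subset of $\g^\ast$;
\item[{\rm (iii)}] $U_\chi$ is semisimple for some $\chi\in\g^\ast$;
\item[{\rm (iv)}] some $U_\chi$ has a simple projective module;
\item[{\rm (v)}] the field extension $K/K_p$ is separable.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} Condition (i) means that $e(\g)=0$. By
Theorems \ref{thm: FP} and \ref{thm: dimension}, this is equivalent
to (ii) and to (iii). By Proposition \ref{prop: center}, it is
equivalent to (v). Clearly (iii) implies (iv).

Assume (iv). A simple projective $U_\chi$-module is also injective,
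so some block of $U_\chi$ is a matrix algebra. Let $A$ be the
completion of $Z_p$ at $\fm_\chi$ and put
$\widehat U:=A\otimes_{Z_p}U$. Lift the unit of this block to an
idempotent $\varepsilon\in\widehat U$. By Nakayama's lemma,
$\varepsilon\widehat U(1-\varepsilon)$ and
$(1-\varepsilon)\widehat U\varepsilon$ vanish, so $\varepsilon$ is
central. The algebra $\varepsilon\widehat U$ is free over $A$ and
reduces to a matrix algebra. It is therefore a matrix algebra over
$A$. Hence $A$ is a direct factor of the center $A\otimes_{Z_p}Z$ of
$\widehat U$. So $\Omega_{Z/Z_p}$ vanishes at a point of
$\operatorname{Spec}Z$, and consequently at the generic point. This
is (v).
\quad $\blacksquare$

\begin{corollary}
\label{cor: Frobenius}
Some $U_\chi$ is a simple algebra if and only if $\g$ is Frobenius.
\end{corollary}

\noindent\textbf{Proof.} Since $\dim U_\chi=p^n$, some $U_\chi$ is
simple if and only if $M(\g)=p^{n/2}$. If $\g$ is Frobenius, this
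equality holds by Theorem \ref{thm: PS}. Conversely, if some $U_\chi$
is simple, then some stabilizer is a torus by Theorem
\ref{thm: semisimple}. Theorem \ref{thm: PS} then gives
$p^{n/2}=M(\g)=p^{(n-\ind\g)/2}$, so $\ind\g=0$.
\quad $\blacksquare$

\medskip

The first Kac-Weisfeiler conjecture asserts that the inequality in
Theorem \ref{thm: PS} is always an equality. It is neither assumed
nor proved in general here.

\bigskip

\noindent\textbf{Example 1: Semidirect products.} Let $\h$ be a
restricted Lie algebra and $V$ a restricted $\h$-module, both finite
dimensional. Let $\g:=\h\ltimes V$, where $V$ is Abelian with zero
$p$-map. Take $\lambda=(\mu,\nu)\in\h^\ast\oplus V^\ast$. An element
$(a,v)$ lies in $\g_\lambda$ if and only if
\[
a\cdot\nu=0\qquad\text{and}\qquad
\mu([a,b])=\nu(b\cdot v)\quad\text{for all }b\in\h .
\]
This is the coadjoint formula of Odzijewicz and Ratiu [2004] for an
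extension with zero cocycle. Let $\h_\nu$ be the stabilizer of $\nu$
in $\h$ and put $\mu':=\mu|_{\h_\nu}$. The forms
$b\mapsto\nu(b\cdot v)$ fill the annihilator of $\h_\nu$. Hence, as
in Ra\"{\i}s [1978], there is an exact sequence of restricted Lie
algebras
\[
0\longrightarrow(\h\cdot\nu)^\perp\longrightarrow\g_\lambda
\longrightarrow(\h_\nu)_{\mu'}\longrightarrow0,
\]
whose kernel lies in $V\subset\N$. By Theorem \ref{thm: semisimple},
$\g$ has a semisimple reduced enveloping algebra if and only if there
is $\nu\in V^\ast$ such that $\h\cdot\nu=V^\ast$ and some coadjoint
stabilizer of $\h_\nu$ is a torus.

\bigskip

\noindent\textbf{Example 2: Complemented subalgebras of
$\mathfrak{gl}(V)$.} Let $\g\subset\mathfrak{gl}(V)$ be a restricted
subalgebra with a complement stable under $\ad\g$. The composition
$U\to\operatorname{End}V\to\g$ commutes with $\ad x$, is the identity
on $\g$, and annihilates $\xi(\g)$. Applying it to $\xi(y)-w$ in
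Lemma \ref{lemma: cocycle} gives $w\in[x,\g]$. Thus the cocycle is
trivial and $\xi([x,\g])\subset\fc_x$. By Theorem \ref{thm: support},
$X(x)$ is a closed subset of $[x,\g]^\perp$ of the same dimension, so
the two sets coincide. Therefore
\begin{equation}
\label{premet formula}
\V(\chi)=\N\cap\g_\chi\qquad\text{for all }\chi\in\g^\ast .
\end{equation}
In this case Theorem \ref{thm: support} reduces to the formula of
Premet [1997], [1998].

\bigskip

\noindent\textbf{Example 3: An extension of Heisenberg type.} Let
$\g$ have the basis $x,y,z,c$, where $z$ and $c$ are central and
\[
[x,y]=z,\qquad x^{[p]}=y^{[p]}=c^{[p]}=0,\qquad z^{[p]}=c .
\]
Then $[x,\g]=kz$ and
\[
\xi(z)+c=z^p=[x,yz^{p-1}].
\]
By \eqref{sequence for E}, the space $E_x$ is spanned by $z$ and
$z^p$. The element $w=-c$ of Lemma \ref{lemma: cocycle} is not in
$[x,\g]$, so the cocycle is not trivial. The ideal $\fr_x$ is spanned
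by all $z^{p^j}$, and $\fc_x$ by those with $j\ge2$. Since
$z^{p^2}=\xi(z)^p+\xi(c)$, Theorem \ref{thm: support} gives
\[
X(x)=\{\chi\in\g^\ast\mid\chi(z)^p+\chi(c)=0\}.
\]
On the other hand, $x\in\g_\chi$ if and only if $\chi(z)=0$. Hence
both inclusions in \eqref{premet formula} fail for suitable $\chi$.
The leading form $\chi(z)^p$ of the equation of $X(x)$ does define
$[x,\g]^\perp$, and this is all that the proof of Theorem
\ref{thm: dimension} requires.

\section*{References}

\begin{description}

\item Almkvist, G. and Fossum, R. [1978] Decomposition of exterior
and symmetric powers of indecomposable
$\mathbb{Z}/p\mathbb{Z}$-modules in characteristic $p$ and relations
to invariants. In \textit{S\'eminaire d'Alg\`ebre Paul Dubreil},
Lecture Notes in Mathematics, \textbf{641}, 1--111, Springer-Verlag.

\item Friedlander, E.M. and Parshall, B.J. [1987] Rational actions
associated to the adjoint representation, \textit{Ann. Sci. \'Ecole
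Norm. Sup.}, \textbf{20}, 215--226.

\item Friedlander, E.M. and Parshall, B.J. [1988] Modular
representation theory of Lie algebras, \textit{Amer. J. Math.},
\textbf{110}, 1055--1093.

\item Hochschild, G. [1954] Representations of restricted Lie
algebras of characteristic $p$, \textit{Proc. Amer. Math. Soc.},
\textbf{5}, 603--605.

\item Ma, C. [2026] Reduced enveloping algebras and the index of the
restricted Melikian algebra, preprint, arXiv:2612.02248.

\item Ma, C. and Premet, A. [2026] The Harish-Chandra centre and the
Azumaya locus of the second Witt-Jacobson Lie algebra, preprint,
arXiv:2611.41193.

\item Martin, B., Stewart, D., and Topley, L. [2019] A proof of the
first Kac-Weisfeiler conjecture in large characteristics (with an
appendix by A. Tikaradze), \textit{Represent. Theory}, \textbf{23},
278--293; arXiv:1810.12632.

\item Odzijewicz, A. and Ratiu, T.S. [2004] Extensions of Banach
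Lie-Poisson spaces, \textit{J. Funct. Anal.}, \textbf{217}, 103--125.

\item Premet, A. [1997] Support varieties of non-restricted modules
over Lie algebras of reductive groups, \textit{J. London Math. Soc.},
\textbf{55}, 236--250.

\item Premet, A. [1998] Complexity of Lie algebra representations and
nilpotent elements of the stabilizers of linear forms,
\textit{Math. Z.}, \textbf{228}, 255--282.

\item Premet, A. and Skryabin, S. [1999] Representations of
restricted Lie algebras and families of associative
$\mathcal{L}$-algebras, \textit{J. Reine Angew. Math.}, \textbf{507},
189--218.

\item Ra\"{\i}s, M. [1978] L'indice des produits semi-directs
$E\times_\rho\g$, \textit{C. R. Acad. Sci. Paris S\'er. A},
\textbf{287}, 195--197.

\item Skryabin, S. [2012] On generic simplicity of reduced enveloping
algebras, \textit{Uchen. Zap. Kazan. Univ. Ser. Fiz.-Mat. Nauki},
\textbf{154}.

\item Strade, H. [1978] Darstellungen aufl\"osbarer
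Lie-$p$-Algebren, \textit{Math. Ann.}, \textbf{232}, 15--32.

\item Strade, H. and Farnsteiner, R. [1988] \textit{Modular Lie
Algebras and Their Representations}, Marcel Dekker, New York.

\item Tate, J. [1957] Homology of Noetherian rings and local rings,
\textit{Illinois J. Math.}, \textbf{1}, 14--27.

\item Weisfeiler, B. and Kac, V.G. [1971] Irreducible representations
of Lie $p$-algebras, \textit{Funct. Anal. Appl.}, \textbf{5},
111--117.

\item Zassenhaus, H. [1954] The representations of Lie algebras of
prime characteristic, \textit{Proc. Glasgow Math. Assoc.},
\textbf{2}, 1--36.

\end{description}

\end{document}
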